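\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumptions}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Exact rates for infinite systems]{Exact rates of convergence for infinite systems of differential equations}
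\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rate at which solutions of spatially invariant systems of ordinary differential equations approach equilibrium in $\ell^p$. For chains with one-step coupling and a characteristic function, Paunonen and Seifert obtained rates containing a logarithmic factor and conjectured that this factor can be removed. We prove the conjecture, and we show that neither structural assumption is needed. For chains with general exponentially decaying matrix coupling we find the exact order of decay of all time derivatives, and we characterise the speed of convergence of an individual solution by that of certain Ces\`aro means. The results extend to a large class of systems on $\ZZ^d$, by way of a necessary and sufficient condition for uniform boundedness on $\ell^\infty(\ZZ^d)$. We give applications to platoon systems and to the robot rendezvous problem.
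\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behaviour of infinitely many identical linear subsystems placed at the points of a lattice. For $d,m\in\NN$ we consider the equations
\begin{equation}\label{eq:sys}
\dot x_k(t)=\sum_{l\in\ZZ^d}A_lx_{k-l}(t),\quad k\in\ZZ^d,\ t\ge0,
\end{equation}
where the $m\times m$ matrices $A_l$ decay exponentially as $|l|\to\infty$. We view \eqref{eq:sys} as a Cauchy problem $\dot x=Ax$, $x(0)=x_0$, on $X=\ell^p(\ZZ^d;\CC^m)$, where $1\le p\le\infty$. Its solution is $x(t)=T(t)x_0$ with $T(t)=e^{tA}$. Two standard examples are the \emph{robot rendezvous problem} \cite{FF} and the \emph{platoon systems} of control theory. In both of them $d=1$ and the equations reduce to
\begin{equation}\label{eq:chain}
\dot x_k(t)=A_0x_k(t)+A_1x_{k-1}(t),\quad k\in\ZZ,\ t\ge0.
\end{equation}

Paunonen and Seifert \cite{PS17} studied \eqref{eq:chain} under the following hypotheses.
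\begin{enumerate}
\item[(A1)] $A_1\ne0$.
\item[(A2)] $A_1R(\lambda,A_0)A_1=\phi(\lambda)A_1$ for $\lambda\notin\sigma(A_0)$ and some scalar function $\phi$, the \emph{characteristic function}.
\item[(A3)] $\sigma(A_0)\subset\CC_-$.
\item[(A4)] $0\in\{\lambda\notin\sigma(A_0):|\phi(\lambda)|=1\}\subset\CC_-\cup\{0\}$ and $\phi'(0)\ne0$.
\item[(A5)] $T$ is uniformly bounded on $X$.
\end{enumerate}
There is then an even integer $n_\phi$ such that $1-|\phi(\ii s)|\asymp|s|^{n_\phi}$ as $s\to0$. Their main result \cite[Theorem~4.3]{PS17} says that $x(t)$ has a limit $z$ precisely when certain Ces\`aro means of $x_0$ converge, and that
\begin{equation}\label{eq:old}
\|\dot x(t)\|=O\Bigg(\bigg(\frac{(\log t)^{|1-2/p|}}{t}\bigg)^{1/n_\phi}\Bigg),\quad t\to\infty.
\end{equation}
The same bound holds for $\|x(t)-z\|$ if the means of length $N$ converge like $O(N^{-1})$. They conjectured in \cite[Remark~4.14(b)]{PS17} that the logarithm is superfluous, and in \cite[Section~7]{PS17} they asked for a more tractable criterion for (A5) and for a theory allowing more general coupling. The logarithm was removed for the robot rendezvous problem in \cite{PS17} and for a platoon model in \cite{PS18}. The most general results known to us are in \cite[Section~2]{PS20}; see also the survey \cite[Section~4.4]{BS}. There (A5) is proved for completely monotonic $\phi$, and the conjecture for totally monotonic $\phi$ of the form $\det(-A_0)/\det(\lambda-A_0)$. In all of these cases $n_\phi=2$.

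We address all three questions. Under (A1)--(A4) alone we show that
\begin{equation}\label{eq:new}
\|A^rT(t)\|\asymp t^{\,|1/2-1/p|(1-\mu_\phi/n_\phi)-r/n_\phi},\quad t\to\infty,
\end{equation}
for $1\le p\le\infty$ and all integers $r\ge0$. Here $\mu_\phi\in\{2,\dots,n_\phi\}$ is the degree of the first non-linear term in the Taylor series of $\log(\phi/\phi(0))$ at zero. Hence (A5) holds if and only if $p=2$ or $\mu_\phi=n_\phi$, and whenever it holds the logarithm in \eqref{eq:old} can be dropped. Our main result, Theorem~\ref{thm:main}, gives rates without logarithms for the much larger class \eqref{eq:sys}, together with a converse in which the rate of a solution determines that of the Ces\`aro means. When $d=1$ it requires only uniform boundedness and a spectral condition. When $d\ge2$ it requires boundedness on $\ell^\infty$ and one further condition, which holds for instance if the critical eigenvalues of the symbol are simple.

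Our methods come from the stability theory of difference schemes. For $d=1$, stability in the maximum norm was characterised by Thom\'ee \cite{Th} for scalar schemes and by Serdyukova \cite{Se} for systems, and the growth rates of unstable scalar schemes can be found in \cite{BTW,He}. Our one-dimensional statements about $\|T(t)\|$ itself are continuous-time versions of these results. For $d\ge2$, sufficient conditions for scalar schemes are due to Fedoryuk \cite{Fe} and to Randles and Saloff-Coste \cite{RS}; see \cite{ARV} for recent refinements. We prove that, for analytic symbols with isolated critical frequencies, the condition of \cite{RS} is also \emph{necessary}. To our knowledge this is new. It is what allows us to derive exact rates from boundedness in higher dimensions.

Section~\ref{sec:spec} describes the symbol of $A$ near the frequencies at which it is singular. In Section~\ref{sec:bdd} we characterise uniform boundedness (Theorem~\ref{thm:bdd}) and find the exact order of $\|A^rT(t)\|$ for chains (Theorem~\ref{thm:growth}). Section~\ref{sec:asymp} contains Theorem~\ref{thm:main} and its specialisation to \eqref{eq:chain}, Corollary~\ref{cor:chain}. The two examples are treated in Sections~\ref{sec:plat} and~\ref{sec:rob}, and Section~\ref{sec:concl} records what is left open.

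We write $\CC_-$ for the open left half-plane and $R(\lambda,A)=(\lambda-A)^{-1}$. A matrix is \emph{Hurwitz} if its spectrum lies in $\CC_-$. The notation $f\lesssim g$ means that $f\le Cg$ for some constant $C$, and $f\asymp g$ means that $f\lesssim g\lesssim f$. The shifts are given by $(S^lx)_k=x_{k-l}$. We identify a smooth matrix function $F(\theta)=\sum_kF_ke^{-\ii k\cdot\theta}$ on $\TT^d=\RR^d/2\pi\ZZ^d$ with the operator $\sum_kF_kS^k$, so that products of functions correspond to products of operators. The norm of this operator on $\ell^p$ is denoted by $\|F\|_{M_p}$, and we let $\|F\|_W=\sum_k\|F_k\|$. Both norms are invariant under translation of $F$. The standard facts about scalar convolutions, applied to each entry, give
\begin{equation}\label{eq:mult}
\sup_\theta\|F(\theta)\|=\|F\|_{M_2}\lesssim\|F\|_{M_p}\asymp\|F\|_{M_{p'}}\le\|F\|_W\lesssim\|F\|_{M_\infty},
\end{equation}
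where $1/p+1/p'=1$.

\section{Spectral theory of the symbol}\label{sec:spec}

The operators $A$ and $T(t)$ correspond to the analytic \emph{symbol} $a(\theta)=\sum_lA_le^{-\ii l\cdot\theta}$ and to $e^{ta}$. For every $p$ we have $\sigma(A)=\bigcup_\theta\sigma(a(\theta))$. Indeed, $(\lambda-a)^{-1}$ is smooth if $\lambda$ lies outside this union, and otherwise truncated plane waves are approximate eigenvectors. Let
$$\Theta=\{\theta\in\TT^d:\det a(\theta)=0\}.$$

By a \emph{decomposition} of the system we mean a choice, for each $\theta\in\Theta$, of an invertible analytic matrix function $V_\theta$ near $0\in\RR^d$ such that $V_\theta(\xi)^{-1}a(\theta+\xi)V_\theta(\xi)$ is block diagonal, with each block either Hurwitz or zero at $\xi=0$. Blocks of the second kind are called \emph{critical}.

\begin{ass}
The spectral condition used throughout is
\begin{equation}\tag{H1}
0\in\sigma(A)\subset\CC_-\cup\{0\}\quad\text{and}\quad\Theta\text{ is finite}.
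\end{equation}
Where stated we also suppose that
\begin{equation}\tag{H2}
\begin{gathered}
\text{either $d=1$, or there is a decomposition whose}\\
\text{critical blocks are scalar multiples of the identity.}
\end{gathered}
\end{equation}
\end{ass}

\begin{rem}\label{rem:split}
Suppose that $F$ is an analytic matrix function near $0$ and that $\sigma(F(0))$ is divided into two parts. Let $\Pi(\xi)$ be the Riesz projection of $F(\xi)$ for the eigenvalues near the first part. Then $V(\xi)=\Pi(\xi)\Pi(0)+(I-\Pi(\xi))(I-\Pi(0))$ is analytic, $V(0)=I$, and $V^{-1}FV$ commutes with $\Pi(0)$. Thus $F$ splits analytically into two blocks. In particular, (H2) holds if zero is an algebraically simple eigenvalue of $a(\theta)$ for all $\theta\in\Theta$. Note also that for $d=1$ the set $\Theta$ is finite unless $\det a$ vanishes identically.
\end{rem}

Given (H1) and a decomposition, we list the critical blocks as $b_1,\dots,b_J$ and the corresponding points of $\Theta$ as $\theta_1,\dots,\theta_J$, allowing repetitions. Let $U_j(\xi)$ consist of the columns of $V_{\theta_j}(\xi)$, and $W_j(\xi)$ of the rows of $V_{\theta_j}(\xi)^{-1}$, which belong to $b_j$. We set
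$$P_j=U_j(0)W_j(0).$$
For $\theta\in\Theta$ the projections $P_j$ with $\theta_j=\theta$ annihilate one another, and their ranges span $\Ker a(\theta)$.

A \emph{weighted basis} is a basis $v_1,\dots,v_d$ of $\RR^d$ together with a vector $\kappa\in(0,1]^d$. We then write $\xi=\sum_i\eta_iv_i$ and $\delta_t\xi=\sum_it^{\kappa_i}\eta_iv_i$ for $t>0$. Derivatives $\partial^\beta$ are taken with respect to $\eta$, and the \emph{weight} of the monomial $\eta^\beta$ is $\kappa\cdot\beta$.

\begin{dfn}
A critical block $b$ is \emph{regular} if there is a weighted basis, whose \emph{orders} $n_i=1/\kappa_i$ are even integers, in which $b=\ii qI+f$ and the following hold:
\begin{enumerate}[(i)]
\item $q$ is a real polynomial whose monomials have weight less than $1$;
\item all monomials in the Taylor series of $f$ have weight at least $1$;
\item the sum $B(\xi)$ of the terms of weight $1$ is Hurwitz for all $\xi\in\RR^d\setminus\{0\}$.
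\end{enumerate}
If in addition $q$ is linear, possibly zero, then $b$ is \emph{parabolic}.
\end{dfn}

For scalar blocks, parabolicity is the condition of positive homogeneous type introduced in \cite{RS}. We fix a weighted basis for each regular block, with $v_1=1$ if $d=1$, and we define $\alpha(b)\ge1$ and $\omega(b)\ge0$ by
\begin{align*}
1/\alpha(b)&=\text{the least weight of a monomial occurring in }b,\\
1-\omega(b)&=\text{the least weight of a non-linear monomial occurring in }b.
\end{align*}
Thus $q$ is linear if and only if $\omega(b)=0$, and in this case $\alpha(b)\in\{1,n_1,\dots,n_d\}$.

For chains, regularity is a consequence of boundedness. The proof uses the reduction process of \cite[Chapter~II]{Ka}. Normal forms of this kind for difference schemes go back to Urm \cite{Ur}.

\begin{thm}\label{thm:nf}
Let $d=1$. If \textup{(H1)} holds and $T$ is uniformly bounded on $\ell^p$ for some $p$, then there is a decomposition whose critical blocks are regular.
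\end{thm}

\begin{proof}
Let $b$ be an analytic matrix function near $0\in\RR$ such that $b(\xi)$ is Hurwitz for small $\xi\ne0$ and $\|e^{tb(\xi)}\|\le K$ for small $\xi$ and all $t\ge0$. We claim that $b$ is analytically similar to a direct sum of blocks of the form
\begin{equation}\label{eq:nf}
\ii q(\xi)I+\xi^n\tilde b(\xi),
\end{equation}
where $n\ge0$ is even, $q$ is a real polynomial of degree less than $n$ (so $q=0$ if $n=0$), $\tilde b$ is analytic and $\tilde b(0)$ is Hurwitz.

We use induction on the size of $b$. Since $b(\xi)$ is Hurwitz for $\xi\ne0$, some Taylor coefficient of $b$ lies outside $\ii\RR I$. Let $n$ be the index of the first such coefficient. Then $b$ has the form \eqref{eq:nf} with $\tilde b(0)\notin\ii\RR I$. If $\tilde b(0)$ has more than one eigenvalue, then by Remark~\ref{rem:split} the function $\tilde b$, and with it $b$, splits into smaller blocks. These inherit the hypotheses, so the inductive assumption applies. Suppose instead that $\tilde b(0)$ has a single eigenvalue $\zeta$. Taking $t=\tau|\xi|^{-n}$ and letting $\xi\to0\pm$ gives
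$$\big\|\exp\big((\pm1)^n\tau\tilde b(0)\big)\big\|\le K,\quad\tau\ge0.$$
If $\re\zeta=0$ this forces $\tilde b(0)=\zeta I$, which is excluded. Hence $\re\zeta<0$ and $n$ is even, and the claim is proved.

By (H1) and \eqref{eq:mult} the claim applies to $a(\theta+\cdot)$ for each $\theta\in\Theta$. Blocks with $n=0$ are Hurwitz at the origin. For the others $\ii q(0)\in\sigma(A)$, so $q(0)=0$ and the block is critical and regular.
\end{proof}

The next lemma places the systems of \cite{PS17} in this framework.

\begin{lem}\label{lem:char}
If \eqref{eq:chain} satisfies \textup{(A1)--(A4)}, then \textup{(H1)} holds and there is a decomposition with a single critical block $b_1$. This block is regular of order $n_\phi$, and
$$e^{\ii\theta_1}=\phi(0),\quad\alpha(b_1)=n_\phi,\quad\omega(b_1)=1-\frac{\mu_\phi}{n_\phi},\quad P_1=-\frac{A_0^{-1}A_1A_0^{-1}}{\phi'(0)}.$$
\end{lem}

\begin{proof}
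Here $a(\theta)=A_0+e^{-\ii\theta}A_1$. Writing $R_\lambda=R(\lambda,A_0)$ and multiplying out, we obtain from (A2) that
\begin{equation}\label{eq:res}
R(\lambda,a(\theta))=R_\lambda+\frac{R_\lambda A_1R_\lambda}{e^{\ii\theta}-\phi(\lambda)}.
\end{equation}
The numerator never vanishes, so the eigenvalues of $a(\theta)$ outside $\sigma(A_0)$ are the solutions of $\phi(\lambda)=e^{\ii\theta}$. This gives (H1) with $\Theta=\{\theta_1\}$, where $e^{\ii\theta_1}=\phi(0)$.

Let $h=\log(\phi/\phi(0))$ near zero, so that $h(0)=0$ and $h'(0)\ne0$. For small $\xi$ the only eigenvalue of $a(\theta_1+\xi)$ near zero is $\lambda(\xi)=h^{-1}(\ii\xi)$. It is a simple pole of \eqref{eq:res} and therefore semisimple. Remark~\ref{rem:split} now gives a decomposition with $b_1=\lambda(\xi)I$, and $P_1$ is the residue of \eqref{eq:res} at zero for $\theta=\theta_1$.

Since $\re\lambda(\xi)<0$ for small $\xi\ne0$, the function $\re\lambda$ vanishes to some even order $n$ with a negative leading coefficient, and $b_1$ is regular of order $n$. In particular $\lambda'(0)=\ii/h'(0)\ne0$ is imaginary, so $h'(0)$ is real and $\alpha(b_1)=n$. For $s=\im\lambda(\xi)$ we have $|s|\asymp|\xi|$ and
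$$\log|\phi(\ii s)|=\re\big(h(\ii s)-h(\lambda(\xi))\big)=-(h'(0)+o(1))\re\lambda(\xi),\quad\xi\to0.$$
Hence $n=n_\phi$. Finally, the first non-linear terms of $h$ and $h^{-1}$ have the same degree, which gives the value of $\omega(b_1)$.
\end{proof}

\section{Uniform boundedness and growth of the semigroup}\label{sec:bdd}

This section has two main results.

\begin{thm}\label{thm:bdd}
Under \textup{(H1)} and \textup{(H2)} the following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] $T$ is uniformly bounded on $\ell^\infty$;
\item[\textup{(b)}] $T$ is uniformly bounded on $\ell^p$ for all $p\in[1,\infty]$;
\item[\textup{(c)}] there is a decomposition whose critical blocks are parabolic.
\end{enumerate}
If $d=1$ they hold as soon as $T$ is uniformly bounded on $\ell^p$ for one $p\ne2$.
\end{thm}

\begin{thm}\label{thm:growth}
Let $d=1$. Suppose that \textup{(H1)} holds and that there is a decomposition with regular critical blocks. Then for $1\le p\le\infty$ and all integers $r\ge0$,
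$$\|A^rT(t)\|\asymp\max_{1\le j\le J}t^{\,|1/2-1/p|\,\omega(b_j)-r/\alpha(b_j)},\quad t\to\infty.$$
\end{thm}

We first reduce matters to a single block. Let $F$ be a smooth matrix function and suppose that at some point $\|e^{sF}\|\le Ke^{-s\tau}$ for $0\le s\le1$, and that the derivatives of $F$ of orders $1,\dots,|\beta|$ are bounded there by $L\ge1$. Iterating Duhamel's formula $\partial e^{sF}=\int_0^se^{(s-u)F}(\partial F)e^{uF}\,\dd u$ shows that at this point
\begin{equation}\label{eq:duh}
\|\partial^\beta e^F\|\le C_{\beta,K}L^{|\beta|}e^{-\tau}.
\end{equation}
Recall also that on a compact set of Hurwitz matrices $H$ there is a uniform bound $\|e^{sH}\|\le Ke^{-cs}$, $s\ge0$, with $c>0$.

Assume (H1) and fix a decomposition. Let $\chi\in C_c^\infty(\RR^d)$ equal $1$ near the origin and have sufficiently small support. In particular, the sets $\theta+\supp\chi$, $\theta\in\Theta$, are to be disjoint and the non-critical blocks Hurwitz on $\supp\chi$. We cut off $U_j$ and $W_j$ smoothly outside $\supp\chi$, and we regard compactly supported functions of $\xi$ attached to $b_j$ as functions of $\theta=\theta_j+\xi\in\TT^d$. With $G_{j,t}=\chi e^{tb_j}$ we have
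\begin{equation}\label{eq:loc}
a^re^{ta}=\sum_{j=1}^JU_jb_j^rG_{j,t}W_j+E_{r,t},\qquad b_j^rG_{j,t}W_j=\chi W_ja^re^{ta}.
\end{equation}
Here $E_{r,t}$ is the sum of $(1-\sum_{\theta\in\Theta}\chi(\cdot-\theta))a^re^{ta}$ and the terms coming from non-critical blocks. These involve only compact sets of Hurwitz matrices. By \eqref{eq:duh} each derivative of $E_{r,t}$ decays exponentially in $t$, and hence so does $\|E_{r,t}\|_W$. Since $W_jU_j=I$ on $\supp\chi$, it follows that for some $c>0$
\begin{equation}\label{eq:loc2}
\max_j\|b_j^rG_{j,t}\|_{M_p}\lesssim\|A^rT(t)\|\lesssim\max_j\|b_j^rG_{j,t}\|_{M_p}+e^{-ct}.
\end{equation}
When dealing with one block we omit the index $j$. We may then assume that $\theta_j=0$, after conjugating by the isometry $(x_k)\mapsto(e^{\ii k\cdot\theta_j}x_k)$.

\begin{lem}\label{lem:scale}
Fix a weighted basis. If $t\ge1$, $u\in\RR^d$ and the smooth function $F(\xi)=e^{\ii u\cdot\xi}g(\delta_t\xi)$ is supported in $(-\pi,\pi)^d$, then
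$$\|F\|_W\lesssim[g]:=\sum_{|\beta|\le2d}\|\partial^\beta g\|_{L^1(\RR^d)},$$
with a constant independent of $t$, $u$ and $g$.
\end{lem}

\begin{proof}
A change of variables and integration by parts give
$$\|F_k\|\lesssim[g]\prod_{i=1}^d\frac{t^{-\kappa_i}}{1+t^{-2\kappa_i}((k+u)\cdot v_i)^2},\quad k\in\ZZ^d.$$
As $t\ge1$, the product changes by at most a fixed factor when $k$ moves within a unit cube. Its sum over $\ZZ^d$ is therefore comparable to its integral over $\RR^d$, which is finite and independent of $t$ and $u$.
\end{proof}

For a regular block we let $\varrho(\xi)=\sum_i\eta_i^{n_i}$, so that $\varrho(\delta_t\xi)=t\varrho(\xi)$ and $|\eta^\beta|\le\varrho^{\kappa\cdot\beta}$. We also let $f_t=tf\circ\delta_{1/t}$, and we write $b_*$ for the sum of the terms of least weight in $b$. Thus $b_*$ is either $B$ or a non-zero scalar polynomial times $I$.

\begin{lem}\label{lem:block}
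Let $b$ be a regular block and $r\ge0$ an integer. Then
$$b(\xi)^rG_t(\xi)=t^{-r/\alpha(b)}e^{\ii tq(\xi)}g_{r,t}(\delta_t\xi),$$
where $(g_{r,t})_{t\ge1}$ is bounded in the Schwartz space and $g_{r,t}\to b_*^re^B$ locally uniformly as $t\to\infty$. If $b$ is parabolic or $p=2$, then $\|b^rG_t\|_{M_p}\asymp t^{-r/\alpha(b)}$ as $t\to\infty$.
\end{lem}

\begin{proof}
The formula holds with
$$g_{r,t}=(\chi\circ\delta_{1/t})\,\big(t^{1/\alpha(b)}b\circ\delta_{1/t}\big)^r\,e^{f_t}.$$
From the Taylor series we obtain $\|f-B\|=o(\varrho)$ as $\xi\to0$, and $\|\partial^\beta f\|\lesssim\varrho^{\max\{1-\kappa\cdot\beta,0\}}$ on $\supp\chi$. The values of $B/\varrho$ are those of $B$ on the compact set $\{\varrho=1\}$. So if $\supp\chi$ is small, the values of $f/\varrho$ on $\supp\chi\setminus\{0\}$ lie in a compact set of Hurwitz matrices. Consequently, on $\delta_t(\supp\chi)$ and for $t\ge1$, $s\ge0$,
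\begin{equation}\label{eq:ft}
\|e^{sf_t}\|\lesssim e^{-cs\varrho},\qquad\|\partial^\beta f_t\|\lesssim1+\varrho.
\end{equation}
By \eqref{eq:duh} we have $\|\partial^\beta e^{f_t}\|\lesssim(1+\varrho)^{|\beta|}e^{-c\varrho}$ there. Moreover,
$$t^{1/\alpha(b)}b\circ\delta_{1/t}=\ii t^{1/\alpha(b)}(q\circ\delta_{1/t})I+t^{1/\alpha(b)-1}f_t,$$
and the first term is a polynomial with bounded coefficients. This proves boundedness in the Schwartz space. The convergence follows from $f_t\to B$ and $t^{1/\alpha(b)}b\circ\delta_{1/t}\to b_*$.

Since $b_*^re^B$ is not identically zero, $\sup_\xi\|b^rG_t\|\asymp t^{-r/\alpha(b)}$. By \eqref{eq:mult} this settles the case $p=2$ and gives the lower bound for all $p$. If $q$ is linear, the upper bound follows from Lemma~\ref{lem:scale}.
\end{proof}

The next proof follows the method used for scalar schemes in \cite{BTW}.

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
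Consider a regular block of order $n$ and let $\omega=\omega(b)$, $\eps=t^{-1/n}$ and $F(\xi)=e^{\ii tq(\xi)}g_{r,t}(\xi/\eps)$. By \eqref{eq:mult}, \eqref{eq:loc2} and Lemma~\ref{lem:block} it suffices to show that $\|F\|_{M_p}\asymp t^{\omega(1/2-1/p)}$ when $p\ge2$ and $\omega>0$. In this case $q(\xi)=c\xi+c'\xi^\mu+O(\xi^{\mu+1})$, where $c'\ne0$, $2\le\mu<n$ and $t\eps^\mu=t^\omega$.

Let $L=t^\omega/\eps\ge1$. The Cauchy--Schwarz inequality with weights $1+(k+ct)^2/L^2$ and Parseval's identity give
$$\|F\|_W\lesssim L^{1/2}\|F\|_{L^2}+L^{-1/2}\|F'-\ii ctF\|_{L^2}.$$
On $\supp\chi$ we have $t|q'(\xi)-c|\lesssim L|\xi/\eps|^{\mu-1}$, and also $1/\eps\le L$. The two $L^2$-norms are therefore $O(\eps^{1/2})$ and $O(L\eps^{1/2})$, respectively, so $\|F\|_W\lesssim t^{\omega/2}$. As $\|F\|_{M_2}\lesssim1$, the upper bound follows from the Riesz--Thorin theorem.

For the lower bound fix a unit vector $u$ and a non-zero smooth function $\psi\ge0$ supported in $(1,2)$. The matrix $b_*^re^B$ is invertible on $[1,2]$, so for large $t$ the functions $g_{r,t}^{-1}$ are bounded in $C^1[1,2]$. Define $y=(y_k)$ by
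$$y_k=\int e^{\ii(k\xi-tq(\xi))}\psi(\xi/\eps)g_{r,t}(\xi/\eps)^{-1}u\,\dd\xi.$$
Then $(Fy)_k=\int e^{\ii k\xi}\psi(\xi/\eps)u\,\dd\xi$ has norm $\gtrsim\eps$ for $|k|\le1/(2\eps)$, and so $\|Fy\|_{\ell^p}\gtrsim\eps^{1-1/p}$. Van der Corput's lemma \cite[Section~VIII.1.2]{St} states that $|\int e^{\ii\Psi}h|\lesssim\Lambda^{-1/2}\|h'\|_{L^1}$ if $h$ is smooth and compactly supported in an interval on which the real phase satisfies $|\Psi''|\ge\Lambda$. Since $t|q''|\gtrsim t^\omega\eps^{-2}$ on $[\eps,2\eps]$, we obtain $\|y\|_{\ell^\infty}\lesssim\eps t^{-\omega/2}$. Parseval's identity gives $\|y\|_{\ell^2}\lesssim\eps^{1/2}$. Hence
$$\|y\|_{\ell^p}\le\|y\|_{\ell^2}^{2/p}\|y\|_{\ell^\infty}^{1-2/p}\lesssim\eps^{1-1/p}t^{-\omega(1/2-1/p)},$$
and the lower bound follows.
\end{proof}

When $d\ge2$ even a scalar block need not be regular, so the weighted basis has to be extracted from the boundedness assumption. Rescaling a multiplier and passing to a limit is a classical device \cite{BTW}. The point of the next proof is that uniform continuity of the limits is enough to construct the basis. The successive lowering of weights resembles the computation of the Catlin multitype in \cite{Ko}.

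\begin{prp}\label{prp:nec}
Let $\lambda$ be a complex-valued analytic function near $0\in\RR^d$ such that $\lambda(0)=0$ and $\re\lambda(\xi)<0$ for small $\xi\ne0$. If
$$\liminf_{t\to\infty}\|\chi e^{t\lambda}\|_W<\infty,$$
then $\lambda$ is parabolic.
\end{prp}

\begin{proof}
Since $\re\lambda$ has a maximum at the origin, $\lambda=\ii q+f$, where $q$ is real and linear and $f$ has no constant or linear terms. Call a weighted basis \emph{admissible} if all monomials of $f$ have weight at least $1$. For such a basis let $B$ be the sum of the terms of weight $1$. This is a polynomial, possibly zero, and $tf\circ\delta_{1/t}\to B$ pointwise as $t\to\infty$. In particular $\re B\le0$. Let $Z=\{\xi\in\RR^d:\re B(\xi)=0\}$.

\emph{Step 1. For every admissible basis, $Z$ is a linear subspace and $B$ is invariant under translations by $Z$.}
The periodic extension $F_t$ of $\chi e^{t\lambda}$ is the Fourier transform of a measure on $\RR^d$ of total variation $\|\chi e^{t\lambda}\|_W$. Translating and dilating this measure, we see that the same is true of $(e^{-\ii tq}F_t)\circ\delta_{1/t}$. Along a suitable sequence of times the latter measures are bounded and converge weak$^*$, while their transforms converge boundedly and pointwise to $e^B$. Testing against Schwartz functions shows that $e^B$ is the Fourier transform of the limit measure. Hence $e^B$ is uniformly continuous on $\RR^d$.

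Let $v\in Z$ and $w=\delta_sv$ with $s>0$. Then $B(w)=sB(v)$, so $|e^{B(w)}|=1$. By uniform continuity there is an $\eps>0$, independent of $s$, such that $|e^{B(w+h)-B(w)}-1|\le1/2$ for $|h|\le\eps$. The exponent is continuous in $h$ and vanishes at $h=0$, so it is the principal logarithm and
$$|B(w+h)-B(w)|\le\log2,\quad|h|\le\eps,\ s>0.$$
All norms on the polynomials of degree at most $\deg B$ are equivalent. Hence for $\beta\ne0$ the numbers
$$\partial^\beta B(\delta_sv)=s^{1-\kappa\cdot\beta}\partial^\beta B(v)$$
are bounded in $s$. It follows that $\partial^\beta B(v)=0=\partial^\beta B(0)$ if $0<\kappa\cdot\beta<1$. If $\kappa\cdot\beta\ge1$ then $\partial^\beta B$ is constant. Taylor's formula therefore gives $B(v+h)=B(v)+B(h)$ for all $h$. Thus $B(sv+h)=sB(v)+B(h)$ for $s\in\NN$, and hence for all $s\in\RR$, both sides being polynomials. As $B$ has no linear terms, $B(v)=0$. We conclude that
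$$Z=\{v:B(sv+h)=B(h)\text{ for all }s\in\RR,\ h\in\RR^d\},$$
the inclusion from right to left being trivial. This set is a subspace.

\emph{Step 2. There is an admissible basis with $Z=\{0\}$.}
Suppose that $0\le r<d$ and that we have an admissible basis such that
\begin{equation}\label{eq:ind}
Z=\operatorname{span}\{v_i:i>r\}\quad\text{and}\quad\kappa_i=\min\{\kappa_1,\dots,\kappa_d\}\ \text{ for }i>r.
\end{equation}
For $r=0$ any basis with $\kappa=(1,\dots,1)$ will do, since then $B=0$. It suffices to produce an admissible basis satisfying \eqref{eq:ind} for a larger value of $r$.

Write $\eta=(\eta',\eta'')\in\RR^r\times\RR^{d-r}$, and split $\beta$ and $\kappa$ in the same way. Let
$$\tau=\sup\left\{\frac{1-\kappa'\cdot\beta'}{|\beta''|}:\eta^\beta\text{ occurs in }f,\ \beta''\ne0\right\}.$$
We have $\tau>0$ because $f(0,\eta'')$ is not identically zero. Only finitely many $\beta$ give a ratio exceeding $\tau/2$, so the supremum is attained. By Step~1, $B$ does not depend on $\eta''$. Every monomial of $f$ with $\beta''\ne0$ therefore has weight greater than $1$, and so $\tau<\kappa_d$.

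Replace $\kappa_{r+1},\dots,\kappa_d$ by $\tau$. The new weighted basis is admissible, and we denote the associated objects by $\tilde B$, $\tilde Z$ and $\tilde\delta_t$. Then $\tilde B(\eta',0)=B(\eta',0)$, and $\tilde B$ does depend on $\eta''$. By Step~1 the set $\tilde Z$ is a subspace, and it is invariant under $\tilde\delta_t$. If $(\eta',\eta'')\in\tilde Z$, then
$$(0,\eta'')=\lim_{t\to0+}t^{-\tau}\tilde\delta_t(\eta',\eta'')\in\tilde Z.$$
Hence $(\eta',0)$ lies in $\tilde Z$, and therefore in $Z$, which means that $\eta'=0$. Thus $\tilde Z\subset Z$. The inclusion is strict, because $\tilde B$ is invariant under $\tilde Z$ but not under $Z$. Now replace $v_{r+1},\dots,v_d$ by a basis of $Z$ whose last $\dim\tilde Z$ vectors span $\tilde Z$. The coordinates involved all have weight $\tau$, so admissibility and the function $\tilde B$ are unaffected. This gives \eqref{eq:ind} with $d-\dim\tilde Z>r$ in place of $r$.

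For the basis found in Step~2 we have $\re B(\xi)<0$ for all $\xi\ne0$. In particular $B(sv_i)$ is a non-zero multiple of $s^{1/\kappa_i}$, so $1/\kappa_i$ is an integer. It is even, since $\re B(sv_i)<0$ for both signs of $s$.
\end{proof}

\begin{rem}
Only a sequence of times is needed in Proposition~\ref{prp:nec}, so it also applies to convolution powers. Let $F$ be a scalar analytic function on $\TT^d$ such that $|F|\le1$, with equality at finitely many points $\theta$, and take $\lambda(\xi)=\log(F(\theta+\xi)/F(\theta))$. If $\sup_N\|F^N\|_W<\infty$, then each such $\theta$ is of positive homogeneous type. For these $F$ this is the converse of the stability theorem in \cite{RS}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:bdd}]
Lemma~\ref{lem:block} and \eqref{eq:loc2} show that (c) implies (b), and (b) contains (a). Suppose that $d\ge2$ and that (a) holds. For the scalar blocks provided by (H2) the norms $\|G_{j,t}\|_W$ are bounded, by \eqref{eq:mult} and \eqref{eq:loc2}. In view of (H1), Proposition~\ref{prp:nec} gives (c). Finally, suppose that $d=1$ and that $T$ is uniformly bounded on $\ell^p$ for some $p\ne2$. Theorem~\ref{thm:nf} gives regular critical blocks, and Theorem~\ref{thm:growth} with $r=0$ shows that $\omega(b_j)=0$ for all $j$. This is (c).
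\end{proof}

\section{Asymptotic behaviour of solutions}\label{sec:asymp}

To (H1) and (H2) we now add the hypothesis that
\begin{equation}\tag{H3}
T\text{ is uniformly bounded on $X$ if $d=1$, and on $\ell^\infty$ if $d\ge2$.}
\end{equation}
By Theorems~\ref{thm:nf} and~\ref{thm:bdd} we may fix a decomposition whose critical blocks are regular and, if $p\ne2$, parabolic. Let $\alpha=\max_j\alpha(b_j)$, and let $n_*$ be the largest order of any critical block. Using the basis and the orders of $b_j$, we define for large $t$ the Ces\`aro means
$$C_{j,t}=\frac1{|Q_{j,t}|}\sum_{k\in Q_{j,t}}e^{\ii k\cdot\theta_j}S^k,$$
where
$$Q_{j,t}=\big\{k\in\ZZ^d:0<k\cdot v_i\le t^{1/n_i}\text{ for }1\le i\le d\big\}.$$
For $d=1$ these are ordinary means over $1\le k\le\lfloor t^{1/n_1}\rfloor$. Matrices act on sequences entry by entry. Let $Z_j$ be the space of sequences in $X$ of the form $(e^{\ii k\cdot\theta_j}u)_k$ with $u\in\Ran P_j$, so that $Z_j=\{0\}$ if $p<\infty$. Finally, let $Y$ be the set of all $x_0\in X$ for which $x(t)$ converges in $X$ as $t\to\infty$.

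\begin{thm}\label{thm:main}
Let $d,m\in\NN$ and $1\le p\le\infty$, and suppose that \eqref{eq:sys} satisfies \textup{(H1)--(H3)}.
\begin{enumerate}
\item[\textup{(a)}] A vector $x_0\in X$ lies in $Y$ if and only if $z_j=\lim_{t\to\infty}C_{j,t}P_jx_0$ exists for each $j$. In this case $z_j\in Z_j$ and $x(t)\to z=z_1+\dots+z_J$. Moreover, $Y=X$ precisely when $1<p<\infty$.
\item[\textup{(b)}] Let $x_0\in Y$ and $0<\gamma\le1/n_*$. If
\begin{equation}\label{eq:ces}
\max_{1\le j\le J}\|C_{j,t}P_jx_0-z_j\|=O(t^{-\gamma}),\quad t\to\infty,
\end{equation}
then
\begin{equation}\label{eq:rate}
\|x(t)-z\|=O(t^{-\gamma}),\quad t\to\infty.
\end{equation}
If $\gamma<1/n_*$, then \eqref{eq:ces} and \eqref{eq:rate} are equivalent.
\item[\textup{(c)}] For every $r\in\NN$ we have
$$\|A^rT(t)\|\asymp t^{-r/\alpha},\quad t\to\infty.$$
In particular $\|\dot x(t)\|=O(t^{-1/\alpha})$ for all $x_0\in X$. If $p\ne2$, then $\alpha$ is $1$ or an even integer.
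\end{enumerate}
\end{thm}

The proof compares both the semigroup and the Ces\`aro means with smooth frequency cut-offs, in the manner of Shapiro's comparison theorems in approximation theory \cite{Sh}. Fix a critical block. Choose $\eps>0$ so small that $\chi=1$ and $\sum_i|\eta_i|\le1/2$ on $\{\varrho\le2\eps\}$. Let $\varphi\in C^\infty(\RR)$ equal $1$ on $(-\infty,\eps]$ and $0$ on $[2\eps,\infty)$, and set
$$\Phi_t(\xi)=\varphi(t\varrho(\xi))=\Phi_1(\delta_t\xi),\quad t\ge1.$$
Comparison with unit cubes shows that, for intervals $I_1,\dots,I_d$, the number of $k\in\ZZ^d$ with $k\cdot v_i\in I_i$ for all $i$ is $\lesssim\prod_i(1+|I_i|)$, and that it is $\gtrsim\prod_i|I_i|$ if all the intervals are long enough. We may thus fix $t_0\ge1$ such that $|Q_t|\asymp\prod_it^{1/n_i}$ for $t\ge t_0$.

\begin{lem}\label{lem:comp}
Let either $K_t=G_t$ and $\sigma=1$, or $K_t=C_t$ and $\sigma=1/n_*$. Then
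\begin{equation}\label{eq:K}
\|K_t(1-\Phi_s)\|_{M_p}\lesssim(s/t)^\sigma,\quad t_0\le s\le t.
\end{equation}
Moreover, for $t\ge t_0$ and all $y\in\ell^p$ with entries of the appropriate size,
\begin{equation}\label{eq:comp}
\|\Phi_ty\|\lesssim\|K_ty\|\lesssim t^{-\sigma}\|y\|+\sum_{0\le l\le\log_2(t/t_0)}2^{-l\sigma}\|\Phi_{2^{-l}t}y\|.
\end{equation}
\end{lem}

\begin{proof}
In both cases $\|K_t\|_{M_p}\lesssim1$. We prove \eqref{eq:K} together with a factorisation $\Phi_t=H_tK_t$ in which $\|H_t\|_{M_p}\lesssim1$. The factorisation gives the first inequality in \eqref{eq:comp}.

Let $K_t=G_t$. By Lemma~\ref{lem:block},
$$G_t(1-\Phi_s)=e^{\ii tq}\,\big((1-\varphi(s\varrho/t))\,g_{0,t}\big)\circ\delta_t.$$
The function $1-\varphi(s\varrho/t)$ and each of its derivatives is bounded by $s/t$ times a polynomial independent of $s$ and $t$. So each Schwartz seminorm of its product with $g_{0,t}$ is $O(s/t)$. Next let $H_t=e^{-\ii tq}(\Phi_1e^{-f_t})\circ\delta_t$. The functions $\Phi_1e^{-f_t}$ are supported in a fixed compact set, and their derivatives are bounded uniformly in $t$ by \eqref{eq:ft}. Both required bounds now follow from Lemma~\ref{lem:scale} if $q$ is linear, and by taking suprema if $p=2$.

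Let $K_t=C_t$. The symmetric difference of $Q_t$ and $Q_t+k$ is covered by $2d$ boxes, in each of which one of the side lengths $t^{1/n_i}$ is replaced by $|k\cdot v_i|$. Counting lattice points gives
\begin{equation}\label{eq:folner}
\|C_t(I-S^k)\|_{M_p}\lesssim\sum_{i=1}^d(1+|k\cdot v_i|)\,t^{-1/n_i},\quad k\in\ZZ^d.
\end{equation}
Write $\Phi_s=\sum_kc_kS^k$. Then $\sum_kc_k=\Phi_s(0)=1$, and by Lemma~\ref{lem:scale}
$$\sum_k|c_k|(1+|k\cdot v_i|)=\|\Phi_s\|_W+\|\partial_{\eta_i}\Phi_s\|_W\lesssim s^{1/n_i}.$$
Since $C_t(1-\Phi_s)=\sum_kc_kC_t(I-S^k)$, we obtain \eqref{eq:K}. The function $C_t\circ\delta_{1/t}$ is an average of exponentials $e^{-\ii u\cdot\eta}$ with $u\in(0,1]^d$. Its derivatives are thus bounded uniformly in $t$, and on $\supp\Phi_1$ it differs from $1$ by at most $1/2$. By Lemma~\ref{lem:scale} the functions $H_t=\Phi_t/C_t$ satisfy $\|H_t\|_W\lesssim1$.

It remains to prove the second inequality in \eqref{eq:comp}. Let $s_l=2^{-l}t$ and $L=\lfloor\log_2(t/t_0)\rfloor$, so that $t_0\le s_L<2t_0$. Since $\Phi_{2s}\Phi_s=\Phi_{2s}$, we have
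$$1=\Phi_t+\sum_{l=1}^L(1-\Phi_{s_{l-1}})\Phi_{s_l}+(1-\Phi_{s_L}).$$
We multiply by $K_t$, apply the result to $y$ and use \eqref{eq:K}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (c) follows from \eqref{eq:loc2} and Lemma~\ref{lem:block}. For the other parts let $y\in X$ and consider the five functions
\begin{gather*}
\|T(t)y\|,\qquad\max_j\|G_{j,t}W_jy\|,\qquad\max_j\|\Phi_{j,t}W_jy\|,\\
\max_j\|\Phi_{j,t}P_jy\|,\qquad\max_j\|C_{j,t}P_jy\|.
\end{gather*}
By \eqref{eq:loc} the first two are comparable up to an exponentially small error. Lemma~\ref{lem:scale} gives $\|\Phi_{j,t}(W_j-W_j(0))\|_W\lesssim t^{-1/n_*}$, and we have $P_j=U_j(0)W_j(0)$ and $W_j(0)=W_j(0)P_j$. So the third and fourth are comparable up to an error $O(t^{-1/n_*})$. The two remaining links are provided by \eqref{eq:comp}. Its right-hand side tends to zero if its left-hand side does, and it is $O(t^{-\gamma})$ if the left-hand side is $O(t^{-\gamma})$ and $\gamma<\sigma$. As $1/n_*<1$, we conclude that
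\begin{equation}\label{eq:equiv}
\begin{aligned}
\max_j\|C_{j,t}P_jy\|\to0&\iff\|T(t)y\|\to0,\\
\max_j\|C_{j,t}P_jy\|=O(t^{-\gamma})&\implies\|T(t)y\|=O(t^{-\gamma})
\end{aligned}
\end{equation}
for $0<\gamma\le1/n_*$, and that the last implication can be reversed if $\gamma<1/n_*$.

Next we show that $\Ker A=Z_1+\dots+Z_J$. Each $Z_j$ lies in $\Ker A$ because $a(\theta_j)P_j=0$. Conversely, let $Az=0$. The distribution $\sum_kz_ke^{-\ii k\cdot\theta}$ is then annihilated by $\det a$, so it is supported in $\Theta$. Thus $z$ is the sum of the sequences $\chi(\cdot-\theta)z\in\Ker A$, $\theta\in\Theta$, each of which has Fourier support in the single point $\theta$. Such a sequence is $e^{\ii k\cdot\theta}$ times a polynomial in $k$. Being bounded, it equals $(e^{\ii k\cdot\theta}u)_k$ for some $u\in\CC^m$, and $a(\theta)u=0$. This proves the claim.

Now let $z=z_1+\dots+z_J$ with $z_j\in Z_j$. We have $C_{j,t}P_jz_j=z_j$, and $P_jz_{j'}=0$ if $j'\ne j$ and $\theta_{j'}=\theta_j$. If $\theta_{j'}\ne\theta_j$, then $\Phi_{j,t_0}P_jz_{j'}=0$ and we can apply \eqref{eq:K} with $s=t_0$. Hence
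\begin{equation}\label{eq:z}
\|C_{j,t}P_jz-z_j\|=O(t^{-1/n_*}),\quad1\le j\le J.
\end{equation}
If $x(t)\to z$, then $z$ is fixed by $T$ and so lies in $\Ker A=Z_1+\dots+Z_J$. If on the other hand $C_{j,t}P_jx_0\to z_j$, then $z_j$ is fixed by $P_j$ and, by \eqref{eq:folner}, by $e^{\ii k\cdot\theta_j}S^k$ for every $k$. So again $z_j\in Z_j$. In either case we apply \eqref{eq:equiv} to $y=x_0-z$, for which $T(t)y=x(t)-z$. Together with \eqref{eq:z} this proves (b) and all of (a) except its last sentence.

The operators $C_{j,t}$ are contractions, and $\|C_{j,t}y\|=O(|Q_{j,t}|^{1/p-1})$ if $y$ is finitely supported. Hence $Y=X$ for $1<p<\infty$. Let $0\ne u\in\Ran P_1$. If $p=1$ and the only non-zero entry of $x_0$ is $u$, then $\|C_{1,t}P_1x_0\|=\|u\|$ for all large $t$, so $x_0\notin Y$. If $p=\infty$, let the entries of $x_0$ be $e^{\ii k\cdot\theta_1}u$ for $k_1\ge0$ and zero otherwise. Then $C_{1,t}P_1x_0$ agrees with $x_0$ wherever $|k_1|$ is large. Its distance from $Z_1$ is therefore at least $\|u\|/2$, so $x_0\notin Y$.
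\end{proof}

For the systems of \cite{PS17} we obtain the conjectured rates and somewhat more.

\begin{cor}\label{cor:chain}
Let $1\le p\le\infty$ and suppose that \eqref{eq:chain} satisfies \textup{(A1)--(A4)}.
\begin{enumerate}
\item[\textup{(a)}] The estimate \eqref{eq:new} holds for all integers $r\ge0$. Thus \textup{(A5)} holds if and only if $p=2$ or $\mu_\phi=n_\phi$, and in particular whenever $n_\phi=2$.
\item[\textup{(b)}] Suppose that \textup{(A5)} holds. Then $\|AT(t)\|\asymp t^{-1/n_\phi}$. A vector $x_0$ lies in $Y$ if and only if the means
$$y_N=\frac1N\sum_{k=1}^N\phi(0)^kS^kA_1A_0^{-1}x_0$$
have a limit $y\in X$, and then $x(t)\to z=-\phi'(0)^{-1}A_0^{-1}y$. For $0<\beta\le1$,
$$\|y_N-y\|=O(N^{-\beta})\implies\|x(t)-z\|=O(t^{-\beta/n_\phi}),$$
and for $\beta<1$ the converse is also true.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:char} and Theorem~\ref{thm:growth}. Part (b) follows from Theorem~\ref{thm:main}, because $\alpha=n_*=n_\phi$ and $C_{1,t}P_1x_0=-\phi'(0)^{-1}A_0^{-1}y_N$ for $N=\lfloor t^{1/n_\phi}\rfloor$.
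\end{proof}

\begin{rem}
The rate for $\beta=1$ is optimal too. Indeed, $P_1a(\theta_1)=0$ gives $P_1A=P_1A_1(S-\phi(0)^{-1})$, so $\|y_N\|=O(N^{-1})$ for all $x_0\in\Ran A$. By the uniform boundedness principle, no single rate of order $o(t^{-1/n_\phi})$ is valid for all of these initial values.
\end{rem}

Without (H2) the logarithm can still be avoided for $1<p<\infty$. The argument is modelled on the familiar extrapolation of analyticity along the $L^p$-scale. It uses the following result of Batty, Chill and Tomilov \cite{BCT}, in the form given in \cite[Theorem~4.10]{PS17}. If a bounded operator $A$ on a Hilbert space generates a uniformly bounded semigroup, $\sigma(A)\cap\ii\RR=\{0\}$ and $\|R(\ii s,A)\|=O(|s|^{-\nu})$ as $s\to0$ for some $\nu\ge1$, then $\|AT(t)\|=O(t^{-1/\nu})$.

\begin{prp}\label{prp:interp}
Consider any system \eqref{eq:sys} for which $T$ is uniformly bounded on $\ell^\infty$ and $\sigma(A)\cap\ii\RR=\{0\}$. If $\|R(\ii s,A)\|_{M_2}=O(|s|^{-\nu})$ as $s\to0$ for some $\nu\ge1$, then $\|AT(t)\|_{M_p}=O(t^{-1/\nu})$ as $t\to\infty$ for $1<p<\infty$.
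\end{prp}

\begin{proof}
By \eqref{eq:mult} the semigroup is uniformly bounded on every $\ell^p$, and hence so are the operators $D_s=-AR(s,A)=I-sR(s,A)$, $s>0$. Let $\vartheta=1-|1-2/p|>0$ and fix an integer $r>1/\vartheta$. For $t\ge1$ the result just quoted gives
$$\|D_s^rT(t)\|_{M_2}\lesssim s^{-r}\|AT(t/r)\|_{M_2}^r\lesssim(st^{1/\nu})^{-r}.$$
By the Riesz--Thorin theorem, $\|D_s^rT(t)\|_{M_p}\lesssim\min\{1,(st^{1/\nu})^{-r\vartheta}\}$. The function $s\mapsto AD_s^{r-1}$ has derivative $(r-1)D_s^r$. It tends to $0$ as $s\to\infty$, and to $A$ as $s\to0+$ because $AD_s=A+sD_s$. Therefore
$$\|AT(t)\|_{M_p}\le(r-1)\int_0^\infty\|D_s^rT(t)\|_{M_p}\,\dd s\lesssim t^{-1/\nu}.\qedhere$$
\end{proof}

\section{Platoon systems}\label{sec:plat}

Under identical state feedback, the platoon model of \cite[Section~5]{PS17} takes the form \eqref{eq:chain} with
$$A_0=\begin{pmatrix}0&1&0\\0&0&1\\-c_0&-c_1&-c_2\end{pmatrix},\qquad A_1=\begin{pmatrix}0&-1&0\\0&0&0\\0&0&0\end{pmatrix}.$$
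Its characteristic function is $\phi=c_0/D$, where $D(\lambda)=\lambda^3+c_2\lambda^2+c_1\lambda+c_0$. For real parameters we have
\begin{equation}\label{eq:D}
|D(\ii s)|^2=c_0^2+us^2+ws^4+s^6,\quad s\in\RR,
\end{equation}
with $u=c_1^2-2c_0c_2$ and $w=c_2^2-2c_1$. By the Routh--Hurwitz criterion and the maximum principle, (A3) and (A4) together are equivalent to
\begin{equation}\label{eq:par}
c_0,c_1,c_2>0,\quad c_1c_2>c_0,\quad u+ws^2+s^4>0\ \text{ for }s\ne0.
\end{equation}
The following theorem covers all such parameters.

\begin{thm}
Suppose that \eqref{eq:par} holds. Let $1\le p\le\infty$ and let $r\ge0$ be an integer. Then, as $t\to\infty$,
$$\|A^rT(t)\|\asymp\begin{cases}t^{-r/2}&\text{if }u>0,\\ t^{|1/2-1/p|/4-r/4}&\text{if }u=0<w,\\ t^{|1/2-1/p|/2-r/6}&\text{if }u=w=0.\end{cases}$$
In particular, for $p\ne2$ the semigroup is uniformly bounded if and only if $c_1^2>2c_0c_2$.
\end{thm}

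\begin{proof}
By \eqref{eq:par} the three cases are exhaustive, and by \eqref{eq:D} they correspond to $n_\phi=2,4,6$. In the first case $\mu_\phi=2$. If $u=0$, then
$$\log\phi(\lambda)=-\frac{c_1}{c_0}\lambda+\frac{c_1c_2-3c_0}{3c_0^2}\lambda^3+O(\lambda^4).$$
Here $c_1c_2/c_0=2c_2^2/c_1\ge4$ because $w\ge0$. Hence $\mu_\phi=3$, and Corollary~\ref{cor:chain} gives the result.
\end{proof}

For example, if $(c_0,c_1,c_2)=(1,2,2)$ then $\|AT(t)\|\to0$ precisely when $6/5<p<6$. On $\ell^\infty$ this norm grows like $t^{1/12}$, although the spectrum of $A$ does not depend on $p$.

\section{Robot rendezvous on a lattice}\label{sec:rob}

Suppose that robots are indexed by $\ZZ^d$ and respond to the relative positions of finitely many others, so that
$$\dot x_k(t)=\sum_{l\ne0}A_l\big(x_{k-l}(t)-x_k(t)\big)$$
with scalar gains $A_l$. These are the finite-range systems with $m=1$ and $a(0)=0$. Assume that $\re a(\theta)<0$ for $\theta\in\TT^d\setminus\{0\}$. Then (H1) and (H2) hold with $J=1$ and $b_1=a$. By Theorem~\ref{thm:bdd} and the uniform boundedness principle, all bounded configurations remain bounded if and only if $a$ is parabolic at the origin. In that case Theorem~\ref{thm:main} determines which configurations lead to a rendezvous, and how quickly.

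\begin{ex}
Let $d=2$ and $s_i=2-2\cos\xi_i$ for $i=1,2$.
\begin{enumerate}[(a)]
\item For $c_1,c_2\in\RR$ consider the symbol
$$a(\xi)=\ii c_1\sin\xi_1+\frac{\ii c_2}{6}(8\sin\xi_2-\sin2\xi_2)-s_1-s_2^2.$$
It is parabolic with orders $(2,4)$, $q=c_1\xi_1+c_2\xi_2$ and $B=-\xi_1^2-\xi_2^4$. For every $p$ the exact order of $\|AT(t)\|$ is therefore $t^{-1/4}$ if $c_2\ne0$, $t^{-1/2}$ if $c_2=0\ne c_1$, and $t^{-1}$ if $c_1=c_2=0$.
\item Let $a=-(s_1^3+s_1s_2+s_2^3)$, so that $T$ is a self-adjoint contraction semigroup on $\ell^2$. The standard basis with $\kappa=(1/4,1/4)$ is admissible, and $B=-\xi_1^2\xi_2^2$. The zero set of $B$ is not a subspace. By Step~1 in the proof of Proposition~\ref{prp:nec} and by \eqref{eq:loc2}, the norm of $T(t)$ on $\ell^\infty$ tends to infinity.
\end{enumerate}
\end{ex}

\section{Conclusion}\label{sec:concl}

For chains satisfying (H1), Theorems~\ref{thm:bdd} and~\ref{thm:main} characterise uniform boundedness and give exact rates on every $\ell^p$, whatever the form of the coupling. In particular, the logarithmic factors in \cite[Theorem~4.3]{PS17} are never needed. For $d\ge2$ our results are less complete. If (H2) fails, Proposition~\ref{prp:interp} removes the logarithm for $1<p<\infty$, but we do not know whether this can be done for $p=1$ and $p=\infty$. We have also not characterised uniform boundedness on a single space $\ell^p(\ZZ^d)$ with $1<p<\infty$, where the limits used in Proposition~\ref{prp:nec} need not be uniformly continuous, nor in the case where $\Theta$ is infinite.

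\end{document}
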